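# Higher products of Lian–Zuckerman states in 2D gravity coupled to minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** All higher products of the Lian–Zuckerman states of the $(q,p)$ minimal model coupled to a free Liouville field are determined up to equivalence. For all coprime $q,p$, and in all fusion channels, they are shown to be those of matrix factorizations of $X^p+Y^q$. The ring ${\cal R}_0\otimes{\bf C}[w,w^{-1}]$ of Kanno and Sarmadi is recovered on passing to cohomology. Its generator $w$, of ghost number $-1$, is a Massey product of ghost number zero operators, so the BRST complex is not formal. The classical open string equation for the two cosmological operators is the curve $\mu_1^p+\mu_2^q=0$.

## 1. Introduction

Minimal models coupled to two dimensional gravity are among the few string theories which can be solved both by matrix models [1] and on the world sheet [2]. Their world sheet spectrum is unusual. Lian and Zuckerman [3] found BRST cohomology at every ghost number (see also [4]). The operators of ghost number zero form a ground ring ${\cal R}_0={\bf C}[x,y]/(x^{p-1},y^{q-1})$ [5], analogous to that of the $c=1$ string [6].

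Kanno and Sarmadi [7] organized the remaining operators with one invertible generator $w$ of ghost number $-1$:
$$
{\cal R}={\cal R}_0\otimes{\bf C}[w,w^{-1}]. \tag{1}
$$
They verified this by operator products in four models. A Coulomb gas argument for general $(q,p)$ is given in [7,8], and the currents acting on ${\cal R}$ are also described there. Later work has treated irreducible Liouville modules in the $(2,3)$ model [9], the ground ring at non-zero cosmological constant [10], and the boundary ground ring [11,12].

The ring is only the first of a sequence of operations. The operator product is associative up to homotopy [13], and integration over the positions of $n$ operators on a line gives products $m_n$ which satisfy the $A_\infty$ relations [14]. These are the tree level open string amplitudes. Each depends on a conformal block of the matter sector, so together they form an $A_\infty$ category whose objects are the matter modules $L_{r,s}$. To our knowledge this structure has not been determined for any $(q,p)$.

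In this paper we determine it for all $(q,p)$. Let ${\cal B}^{abs}$ be the category built from the ordinary BRST complex. Let ${\cal B}$ be the one in which the Liouville zero mode is admitted as an operator; its cohomology is the relative cohomology ${\cal R}$. Let ${\cal K}$ be the differential graded category of finite direct sums of the matrix factorizations
$$
K_{r,s}=(X^r\cdot X^{p-r})\otimes(Y^s\cdot Y^{q-s})
$$
of $X^p+Y^q$, graded as in Section 5. Our main result is that there are $A_\infty$ quasi-equivalences
$$
{\cal B}\simeq{\cal K},\qquad {\cal B}^{abs}\simeq{\cal K}\otimes\Lambda[a],\qquad L_{r,s}\mapsto K_{r,s}, \tag{2}
$$
which preserve ghost number and Liouville charge. Here $a$ is an exterior generator of ghost number one and charge zero.

Taking cohomology in (2) gives (1). We also obtain two statements which the ring cannot detect. First, $w$ is a triple Massey product,
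$$
w\ \propto\ \langle x,x^{p-2},x\rangle\ \propto\ \langle y,y^{q-2},y\rangle , \tag{3}
$$
where the last expression requires $q\ge3$, and $\propto$ always means equality up to a non-zero constant. Thus the ground ring produces the whole tower by a Massey product and inversion. Second, the two cosmological operators $\theta_1,\theta_2$ can be normalized so that $\Psi=\mu_1\theta_1+\mu_2\theta_2$ satisfies
$$
\sum_{n\ge2}m_n(\Psi,\dots,\Psi)=(\mu_1^p+\mu_2^q)\,w^{-2}. \tag{4}
$$

The proof uses the theorem of Lian and Zuckerman and one explicit amplitude. It needs no singular vector beyond level two and does not assume (1). Recognizing a category of matrix factorizations from an $A_\infty$ structure on an exterior algebra is a method of Seidel [15] and Dyckerhoff [16]. Matrix factorizations describe Landau–Ginzburg branes [17], and a B-model description of minimal strings was proposed in [18].

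Section 2 recalls the spectrum and defines the two categories. In Section 3 we derive a family of exact triangles and deduce that $w$ is invertible. In Section 4 we show that the spectrum of the Liouville charge fixes all higher products in the identity sector. Section 5 completes the proof of (2) and (3). Examples are given in Section 6 and some comments in Section 7. The construction of the products and the one amplitude are in the appendix.

## 2. Physical Operators and Their Products

Let $2\le q<p$ be coprime. The matter modules $L_{r,s}=L_{p-r,q-s}$, with $1\le r\le p-1$ and $1\le s\le q-1$, have highest weights $[(qr-ps)^2-(p-q)^2]/4pq$. Their finite direct sums form a semisimple rigid tensor category under the fusion product $\boxtimes$. The morphisms $M_1\boxtimes\cdots\boxtimes M_n\to M$ are the genus zero conformal blocks [19]. We write
$$
I=L_{1,1},\qquad P=L_{2,1},\qquad J=L_{p-1,1}=L_{1,q-1}.
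$$
Each simple module is self-dual, the fusion multiplicities are 0 or 1, and $J\boxtimes J=I$. Moreover $P\boxtimes L_{r,s}=L_{r-1,s}\oplus L_{r+1,s}$, with $L_{0,s}=L_{p,s}=0$.

For the Liouville field we put
$$
\beta_+=\sqrt{2p/q},\qquad \beta_-=\sqrt{2q/p},\qquad \beta_0=\beta_++\beta_-,\qquad \tau=q/p .
$$
The operator $e^{\beta\phi}$ has weight $\frac12\beta(\beta_0-\beta)$, and the product of $e^{\beta\phi}$ and $e^{\gamma\phi}$ carries the factor $z^{-\beta\gamma}$. We call $n=\sqrt{2pq}\,\beta$ the *charge*, and denote the Fock module by ${\cal F}_n$. For a matter module $M$ the two complexes are
$$
C^{abs}(M)=\bigoplus_{n\in{\bf Z}}M\otimes{\cal F}_n\otimes\Lambda^{bc},\qquad C(M)=C^{abs}(M)\otimes{\bf C}[\phi_0].
$$
In the second, $\phi_0^k\psi$ is the $k$-th derivative of $\psi$ with respect to $\beta$. Thus $\beta$ is replaced by $\beta+\partial_0$ in the BRST operator $Q$, where $\partial_0=\partial/\partial\phi_0$. The $SL_2$ invariant vacuum has ghost number zero.

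In the parametrization of [7], the theorem of [3] reads as follows. The relative cohomology, summed over simple matter modules, has a basis ${\cal O}_{k,i,j}$ with $k\in{\bf Z}$, $0\le i\le p-2$ and $0\le j\le q-2$. These classes have
$$
\text{ghost number }-k,\qquad \text{charge }-(kpq+iq+jp),\qquad \text{sector }L_{i+1,j+1}\boxtimes J^{k}. \tag{5}
$$
The charge determines $(k,i,j)$, and it is never $p+q$. We write $x={\cal O}_{0,1,0}$, $y={\cal O}_{0,0,1}$ (for $q\geq 3$), $w={\cal O}_{1,0,0}$ and $v={\cal O}_{-1,0,0}$. In the sector $I$ the pairs (ghost number, charge) which occur are, for $m\in{\bf Z}$,
$$
(2m,\,2mpq)\ +\ \{\,(0,0),\ (1,2q),\ (1,2p),\ (2,2p+2q)\,\}. \tag{6}
$$

The cohomology of $C^{abs}$ contains each relative class $\psi$ and a partner $\psi'$, of the same charge and of ghost number higher by one. Admitting $\phi_0$ removes the partner, as it does for the critical string [20]. To see this, let $Q'=dQ/d\beta$. Then $Q'\psi$ is closed and
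$$
b_0Q'\psi=\frac{dL_0}{d\beta}\psi=\Big(\frac{\beta_0}{2}-\beta\Big)\psi .
$$
This is non-trivial, since the charge is not $p+q$. Hence $Q'\psi\propto\psi'$. Filtering $C$ by the degree in $\phi_0$, the first differential sends $\phi_0^k\psi$ to $k\phi_0^{k-1}Q'\psi$, and only $\psi$ survives. So the cohomology of $C$ is exactly (5).

We need three explicit representatives [5,7]:
$$
x=\Big(bc+\tau^{-1}(L^{L}_{-1}-L^{M}_{-1})\Big)\Phi\, e^{-\beta_-\phi/2},\qquad
\theta_1=c\,e^{\beta_-\phi},\qquad \theta_2=c\,e^{\beta_+\phi}. \tag{7}
$$
Here $\Phi$ is the primary of $P$, of weight $3\tau/4-1/2$. The charges are $-q$, $2q$ and $2p$. These operators are not exact, because at their charges there is no state of weight zero with ghost number lower by one. The operator $y$ is obtained from $x$ by exchanging $p$ and $q$.

Let $C_0(M)$ be the generalized weight zero subspace of $C(M)$. A conformal block $f:M_1\boxtimes\cdots\boxtimes M_n\to M$ gives a product
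$$
m_n^f:\ C_0(M_1)\otimes\cdots\otimes C_0(M_n)\longrightarrow C_0(M)
$$
of ghost number $2-n$, whose construction is recalled in the appendix. These products conserve charge and are natural under maps of matter modules. With $m_1=Q$ they satisfy the $A_\infty$ relations. On cohomology $m_2$ is the operator product used in (1).

The objects of ${\cal B}$ are the matter modules, and
$$
\hom(M,N)=C_0(N\boxtimes M^*).
$$
The products are the $m_n^f$, where $f$ contracts each neighbouring pair $N^*\boxtimes N$. Physically the objects are the Cardy boundary conditions. Chains of morphisms starting at $I$ run through a basis of all conformal blocks, so no fusion channel is omitted. The subcategory ${\cal B}^{abs}$ is defined in the same way without $\phi_0$.

For any $M$, the coevaluation $I\to M\boxtimes M^*$ induces a map
$$
\hom(N,N')\longrightarrow\hom(N\boxtimes M,N'\boxtimes M). \tag{8}
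$$
By naturality and the rigidity identities it commutes with every $m_n$. Thus fusion with $M$ is a strict $A_\infty$ functor.

We use twisted complexes and the Yoneda embedding as in [21]. To keep track of charge we introduce shifted objects $M\langle n\rangle$: a morphism $M\langle m\rangle\to N\langle n\rangle$ is an element of $\hom(M,N)$ of charge $n-m$. The symbol $[1]$ shifts ghost number. Exact triangles are taken in the idempotent completion of the homotopy category of twisted complexes. Its morphism spaces are finite dimensional by (5), so decompositions into indecomposable objects are unique.

## 3. Exact Triangles and the Inverse of $w$

The arguments of this section hold in both ${\cal B}$ and ${\cal B}^{abs}$. Consider the morphisms
$$
P\xrightarrow{\ x\ }I\langle -q\rangle\xrightarrow{\ \theta_1\ }I\langle q\rangle[1]\xrightarrow{\ x\ }P[1].
$$
In the sector $P$ at charge $q$ all weights lie in $\tau+{\bf Z}$, so there is no state of weight zero. Therefore $m_2(\theta_1,x)=m_2(x,\theta_1)=0$ identically, and $m_3(x,\theta_1,x)$ is closed. In the appendix we find that its vacuum component is
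$$
\pm\frac{1-2\tau}{\tau}\int_0^1t^{\tau-1}(1-t)^{\tau-1}dt=\pm\frac{1-2\tau}{\tau}\,\frac{\Gamma(\tau)^2}{\Gamma(2\tau)} . \tag{9}
$$
This does not vanish, since $\tau\ne1/2$. By (5), the class of $m_3(x,\theta_1,x)$ is therefore a non-zero multiple of the identity of $P$.

Let $Z$ be the twisted complex $I\langle q\rangle\oplus I\langle-q\rangle$ with differential $\theta_1$. The two copies of $x$ define closed morphisms $P\to Z$ and $Z\to P$. Their composition is $\pm m_3(x,\theta_1,x)$, so $P$ is a direct summand of $Z$.

On the other hand, (6) shows that the sector $I$ has no class of ghost number zero and charge $\pm2q$. An endomorphism of $Z$ is thus determined by two scalars $\lambda,\lambda'$ with $(\lambda-\lambda')\theta_1=0$. Hence ${\rm End}(Z)={\bf C}$ and $Z\cong P$. We have an exact triangle
$$
I\langle q\rangle\longrightarrow P\longrightarrow I\langle-q\rangle\xrightarrow{\ \theta_1\ }I\langle q\rangle[1],
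$$
whose first two maps are non-zero multiples of $x$. Fusion with $L_{r,s}$ turns it into
$$
L_{r,s}\langle q\rangle\longrightarrow L_{r-1,s}\oplus L_{r+1,s}\longrightarrow L_{r,s}\langle-q\rangle\xrightarrow{\ \theta_1\ }L_{r,s}\langle q\rangle[1]. \tag{10}
$$

The map $\theta_1$ in (10) is non-zero, and so is each component of the first two maps between non-zero objects. Indeed, each is the image of $\theta_1$ or $x$ under a module map out of a simple module. By rigidity that map is non-zero, so it is a split injection. By (5) and the fusion rules, each of these morphisms spans its morphism space.

For $q\ge3$ the same argument applies with $p$ and $q$ exchanged. It gives triangles which shift $s$, with $y$ and $\theta_2$ in place of $x$ and $\theta_1$.

We now paste the triangles together. For an exact triangle $U\to R\oplus S\to V$, the octahedral axiom applied to $U\to R\oplus S\to S$ gives
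$$
{\rm Cone}(U\to S)\cong{\rm Cone}(R\to V).
$$
Let $D_r$ be the cone of $x:L_{r,1}\langle q\rangle\to L_{r+1,1}$, so that $D_0=I$. Then (10) gives $D_r\cong D_{r-1}\langle-q\rangle$. Consequently there are exact triangles
$$
L_{r,1}\langle q\rangle\xrightarrow{\ x\ }L_{r+1,1}\longrightarrow I\langle-rq\rangle,\qquad 1\le r\le p-1. \tag{11}
$$
For $r=p-1$ the middle term vanishes, and we obtain
$$
I\cong J\langle pq\rangle[1]. \tag{12}
$$
By (5), this isomorphism is a multiple of $v$ and its inverse is a multiple of $w$. We normalize so that $v=w^{-1}$. By (8), $w$ gives an isomorphism from $M$ to a shift of $J\boxtimes M$ for every $M$.

It also follows from (10), and its analogue for $s$, that every $L_{r,s}$ is obtained from $I$ by shifts, cones and direct summands. The whole category is therefore controlled by $\hom(I,I)$.

## 4. Higher Products and the Spectrum of the Liouville Charge

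*The ring in the identity sector.* Let $E$ be the cohomology of $\hom(I,I)$ in ${\cal B}$. It contains the invertible element $u=v^2$, of ghost number 2 and charge $2pq$.

Between any two of $u,\theta_1,\theta_2$ the exponent $\beta\gamma$ is an even integer, so these operators are mutually local. Skew symmetry of the operator product, together with $L_{-1}=\{Q,b_{-1}\}$, shows that $u$ commutes with the $\theta_i$ and that $\theta_1\theta_2=-\theta_2\theta_1$.

The constant term of $\theta_1(z)\theta_2(0)$ is
$$
-\big(\tfrac12c\partial^2c+\beta_-\,c\partial c\,\partial\phi\big)e^{\beta_0\phi}.
$$
At this charge the weight zero states of ghost number one in $C^{abs}$ are $c\partial\phi\,e^{\beta_0\phi}$ and $\partial c\,e^{\beta_0\phi}$. The first is closed, and
$$
Q(\partial c\,e^{\beta_0\phi})=(c\partial^2c+\beta_0\,c\partial c\,\partial\phi)e^{\beta_0\phi}.
$$
Since $2\beta_-\neq\beta_0$, the product is not exact. It has the ghost number of the relative class at this charge, so it is non-zero in $E$.

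By (6), $\theta_1^2=0$, and $\theta_2^2=0$ if $q\ge3$. For $q=2$ we have $J=I$ and $\theta_2\propto v$. Comparing with (6) we conclude that
$$
E=\Lambda[\theta_1,\theta_2]\otimes{\bf C}[u^{\pm1}]\quad(q\ge3),\qquad
E=\Lambda[\theta_1]\otimes{\bf C}[\theta_2^{\pm1}],\ \ \theta_2^2\propto u\quad(q=2), \tag{13}
$$
where the tensor products are graded.

*Two invariants.* Transfer the products to $E$ by a contraction which preserves charge. In what follows only $m_1=0$, the ring (13) and charge conservation are used, together with (11).

The element $m_n(\theta_1,\dots,\theta_1)$ has ghost number 2 and charge $2qn$. By (6) it vanishes unless $n=p$. We define $A$ and $B$ by
$$
m_p(\theta_1,\dots,\theta_1)=Au,\qquad m_q(\theta_2,\dots,\theta_2)=Bu. \tag{14}
$$
Let $(f_n)$ be a charge preserving $A_\infty$ isomorphism with $f_1=1$. For $n\ge2$ the element $f_n(\theta_1,\dots,\theta_1)$ has ghost number 1 and charge $2qn$, so it vanishes. The equation for $f$, evaluated on $p$ copies of $\theta_1$, then shows that $A$ is invariant. The same holds for $B$.

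We claim that $A\ne0$. By (11), the zero object $L_{p,1}$ is isomorphic to a twisted complex $T$ with terms
$$
I\langle-(p-1)q\rangle,\ I\langle-(p-3)q\rangle,\ \dots,\ I\langle(p-1)q\rangle .
$$
The entries of its differential have ghost number one and charge divisible by $2q$. By (6) they are multiples of $\theta_1$ between neighbouring terms.

Regard $\theta_1$ as a morphism of ghost number one from $I\langle-(p+1)q\rangle$ to the first term of $T$. Its differential is a combination of the $m_n(\theta_1,\dots,\theta_1)$, so it is closed if $A=0$. It is not exact, because $E$ has no element of ghost number zero with charge $2q,4q,\dots,2pq$. This contradicts $T\cong0$.

In the same way $B\ne0$ for $q\geq 3$, and for $q=2$ this is part of (13). We rescale $\theta_1$ and $\theta_2$ so that $A=B=1$.

Equation (4) now follows. A product with $i$ entries $\theta_1$ and $j$ entries $\theta_2$ has ghost number 2 and charge $2qi+2pj$. By (6) it vanishes unless $(i,j)$ is $(p,0)$, $(0,q)$ or $(1,1)$, and the two terms of the last kind cancel.

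*There are no other invariants.* Give a Hochschild cochain of $E$ a *degree*, equal to its number of arguments plus the ghost number it adds. Each $m_n$ has degree 2 and charge 0.

The Hochschild cohomology of an exterior algebra on one odd generator $\theta$ is $\Lambda[\theta]\otimes{\bf C}[\xi]$, where $\xi^n$ sends $(\theta,\dots,\theta)$ to $\pm1$. That of ${\bf C}[u^{\pm1}]$ is ${\bf C}[u^{\pm1}]\otimes\Lambda[\delta]$, where $\delta=u\partial_u$. For $q\ge3$ the Künneth formula gives the basis
$$
u^m\,\theta_1^{e_1}\theta_2^{e_2}\,\delta^{e}\,\xi_1^i\xi_2^j,\qquad m\in{\bf Z},\quad e_1,e_2,e\in\{0,1\},\quad i,j\ge0. \tag{15}
$$
This class has $i+j+e$ arguments and degree $2m+e_1+e_2+e$. It has charge zero when
$$
(i-e_1)q+(j-e_2)p=mpq. \tag{16}
$$

For $q=2$, the Hochschild cohomology of ${\bf C}[\theta_2^{\pm1}]$ is the kernel and cokernel of the graded commutator with $\theta_2$. This is again ${\bf C}[u^{\pm1}]\otimes\Lambda[\delta]$, so (15) holds with $\theta_2$ and $\xi_2$ omitted.

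Equation (16) forces $p\mid i-e_1$ and $q\mid j-e_2$. Both differences are at least $-1$, so both are non-negative and $m\ge0$. If $m=0$, then $i=e_1$ and $j=e_2$, and the number of arguments equals the degree. At charge zero we therefore have:

(a) In degree 2, the classes with at least three arguments are spanned by $u\xi_1^p$ and, for $q\ge3$, $u\xi_2^q$.

(b) In degree 1, there is no class with at least two arguments.

Now take two charge preserving $A_\infty$ structures $m,m'$ on the ring $E$, with $m_1=m_1'=0$ and with the same $A$ and $B$. Suppose they agree below order $n\ge3$. Then $m_n-m_n'$ is a Hochschild cocycle.

By (a), its class is detected by evaluation on $(\theta_1,\dots,\theta_1)$ and $(\theta_2,\dots,\theta_2)$. Coboundaries vanish on these arguments, by the charge count used for $f_n$ above. Since $A$ and $B$ agree, the cocycle is a coboundary. A change of variables $f_{n-1}$ removes it and leaves the lower products, $A$ and $B$ unchanged.

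By induction $m$ and $m'$ are isomorphic. Hence *there is, up to isomorphism, at most one such structure on $E$ with $A=B=1$.*

*The absolute complex.* The operator $\partial_0$ commutes with $Q$, $L_0$ and the antighosts, and is a derivation of all the products. It is surjective, with kernel the absolute complex. Therefore $\hom^{abs}(I,I)$ is quasi-isomorphic to $\hom(I,I)\otimes\Lambda[a]$, with differential $Q+a\partial_0$ and products extended linearly over $\Lambda[a]$.

Transferring to $E\otimes\Lambda[a]$ gives products $m_n+a\epsilon_n$, where $\epsilon$ has degree 1 and charge 0. The term $\epsilon_1$ is the action of $\partial_0$ on $E$. It vanishes because every class has a representative without $\phi_0$.

The first non-zero $\epsilon_n$ is a Hochschild cocycle, and by (b) it is the coboundary of some $g$. The change of variables $1\pm ag$ removes it and alters only higher $\epsilon$'s. By induction,
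$$
\hom^{abs}(I,I)\simeq\hom(I,I)\otimes\Lambda[a]. \tag{17}
$$

## 5. Matrix Factorizations and the Ring Structure

Assign (ghost number, charge) $(0,-2q)$ to $X$, $(0,-2p)$ to $Y$, and $(2,2pq)$ to $u$. For $0\le r\le p$ let $K_r$ be the free ${\bf C}[X,u^{\pm1}]$ module on generators $e_0,e_1$ of bidegrees $(0,qr)$ and $(-1,-qr)$, with
$$
de_1=X^re_0,\qquad de_0=uX^{p-r}e_1 .
$$
Then $d$ has bidegree $(1,0)$ and $d^2=uX^p$. The objects $K_0$ and $K_p$ are contractible.

Define $K'_s$ in the same way from $Y$, with $p$ and $q$ exchanged. Let $K_{r,s}$ be the graded tensor product of $K_r$ and $K'_s$ over ${\bf C}[u^{\pm1}]$, so that $d^2=u(X^p+Y^q)$. Morphisms in ${\cal K}$ are ${\bf C}[X,Y,u^{\pm1}]$ linear maps, and their differential is the graded commutator with $d$.

We first check that ${\cal K}$ has the triangles of Section 3. For $1\le r\le p-1$ the map
$$
\vartheta_1:\quad e_1\mapsto X^{r-1}e_0,\qquad e_0\mapsto-uX^{p-r-1}e_1
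$$
is closed, of bidegree $(1,2q)$. It is not exact on $K_{r,s}$, since exact maps have all entries in the ideal $(X^r,X^{p-r},Y^s,Y^{q-s})$.

The extension of $K_r\langle-q\rangle$ by $K_r\langle q\rangle$ defined by $\vartheta_1$ has two more generators $e_0',e_1'$, with
$$
de_1'=X^re_0'+X^{r-1}e_0,\qquad de_0'=uX^{p-r}e_1'-uX^{p-r-1}e_1 .
$$
The pair $(e_0+Xe_0',\,e_1')$ spans a copy of $K_{r-1}$, and the pair $(e_0',\,Xe_1'-e_1)$ spans a complementary copy of $K_{r+1}$. So (10) holds with $K_{r,s}$ and $\vartheta_1$ in place of $L_{r,s}$ and $\theta_1$.

Next consider the closed map
$$
K_r\langle q\rangle\to K_{r+1}:\qquad e_0\mapsto Xe_0,\qquad e_1\mapsto e_1 . \tag{18}
$$
In its cone the two generators $e_1$ cancel, and $K_1\langle-rq\rangle$ remains. So (11) holds too. The same statements are true in the variable $Y$, with a map $\vartheta_2$.

The object $K_{1,1}$ is the stabilized residue field. The cohomology of its endomorphisms is the Clifford algebra over ${\bf C}[u^{\pm1}]$ generated by the anticommuting $\vartheta_1,\vartheta_2$ [16,17]. Their squares are $-uX^{p-2}$ and $-uY^{q-2}$, evaluated at $X=Y=0$. This is the bigraded ring (13).

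The proof that $A,B\ne0$ used only (11) and this ring, so it applies to ${\cal K}$. The uniqueness shown in Section 4 now gives a charge preserving $A_\infty$ quasi-isomorphism
$$
\hom_{\cal B}(I,I)\simeq\hom_{\cal K}(K_{1,1},K_{1,1}). \tag{19}
$$

Both categories are generated by these objects under shifts, cones and summands. The Yoneda functors $\hom(I,-)$ and $\hom(K_{1,1},-)$ are therefore cohomologically fully faithful. By (19) they embed ${\cal B}$ and ${\cal K}$ in one category of $A_\infty$ modules, in which $I\cong K_{1,1}$. It remains to match the other objects.

Suppose that $L_{r,s}\cong K_{r,s}$ and $L_{r-1,s}\cong K_{r-1,s}$. The endomorphisms of $L_{r,s}$ of bidegree $(1,2q)$ form a one dimensional space, in which $\theta_1$ and $\vartheta_1$ are both non-zero. Their cones are thus isomorphic, and (10) gives
$$
L_{r-1,s}\oplus L_{r+1,s}\cong K_{r-1,s}\oplus K_{r+1,s}.
$$
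By uniqueness of decompositions, $L_{r+1,s}\cong K_{r+1,s}$. The same step applies to $s$. Starting from $(1,1)$, we raise first $s$ and then $r$ and reach every label. This proves ${\cal B}\simeq{\cal K}$.

For ${\cal B}^{abs}$ we replace (19) by its combination with (17). The triangles and the one dimensional spaces used in the induction are unchanged, so ${\cal B}^{abs}\simeq{\cal K}\otimes\Lambda[a]$. The proof of (2) is complete.

*The ring.* Under (2), the morphism $x:L_{r,s}\langle q\rangle\to L_{r+1,s}$ is a non-zero multiple of (18), since both span the same one dimensional space. The same holds for $y$.

Any composition of these maps within the Kac table sends $e_1\otimes e_1$ to $e_1\otimes e_1$. It cannot be exact, because the entries of $d$ lie in $(X,Y)$. Hence a word with $i\le p-2$ letters $x$ and $j\le q-2$ letters $y$ is non-zero. It stays non-zero when multiplied on either side by powers of the invertible $w$. It follows that
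$$
{\cal O}_{k,i,j}\propto w^kx^iy^j,\qquad
{\cal O}_{k,i,j}\cdot{\cal O}_{k',i',j'}\propto{\cal O}_{k+k',\,i+i',\,j+j'}
$$
whenever $i+i'\le p-2$ and $j+j'\le q-2$. In all other cases (5) has no class with the required charge and ghost number, and the product is zero. This is (1), up to the constants which depend on the normalization of the intertwining operators.

*The Massey products.* By (5), $x^{p-2}\propto w\theta_1$. Consider the sequence
$$
P\xrightarrow{\ x\ }I\xrightarrow{\ x^{p-2}\ }J\xrightarrow{\ x\ }P\boxtimes J,
$$
with shifts suppressed. Use $w$ to identify its last two objects with $I$ and $P$. Up to non-zero constants it becomes the sequence $x,\theta_1,x$ of Section 3.

By (9), its Massey product is $w$ times a non-zero constant. There is no indeterminacy, because (5) has no class of charge $-(p-1)q$. Exchanging $p$ and $q$ gives the second half of (3). Since these Massey products do not contain zero, no $(q,p)$ model has a formal BRST complex.

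## 6. Examples

*The (2,3) model.* For pure gravity $I=P=J$, and the polynomial is the cusp $X^3+Y^2$. We have $\theta_2\propto w^{-1}$ and $\theta_1\propto w^{-1}x$, so the anticommutation of the $\theta_i$ is the relation $xw=-wx$ of [7]. The constant (9) is $\mp\frac32\Gamma(\frac23)^2/\Gamma(\frac13)$. The first higher products are
$$
m_3(x,x,x)\propto w,\qquad m_3(\theta_1,\theta_1,\theta_1)\propto w^{-2}.
$$
The operator $w$, which was constructed in [7] from null vectors at levels three and four, is thus a triple product of $x$ with itself.

*The (2,p) models.* The polynomial is the $A_{p-1}$ singularity $X^p+Y^2$, and there are $(p-1)/2$ simple objects. By (13), the ring of the identity sector has the same presentation for every $p$. The higher products distinguish the models: $m_n(\theta_1,\dots,\theta_1)$ is non-zero exactly for $n=p$.

*The (3,4) model.* For the Ising model the polynomial is the $E_6$ singularity $X^4+Y^3$. The identity, spin and energy sectors correspond to $K_{1,1}$, $K_{2,1}$ and $K_{3,1}$. The spin sector is the two-term twisted complex built on $\theta_1$, and the energy sector is a shift of the identity by (12). Here $w\propto\langle x,x^2,x\rangle\propto\langle y,y,y\rangle$.

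As a check, the square of the spin sector is $I\oplus J$, so (5) gives four endomorphisms at each ghost number. The endomorphism cohomologies of $K_2$ and $K'_1$ have ranks 4 and 2 over ${\bf C}[u^{\pm1}]$. Their product has rank 8, spread over two ghost numbers, in agreement.

## 7. Discussion

The equivalence (2) explains the main features of the spectrum. Exchanging the two factors of $X^r\cdot X^{p-r}$ is a shift of ghost number, and this shift is $w$. The infinite tower is the two-periodicity of matrix factorizations. Exchanging the factors in both variables is an even shift, which $u$ undoes, and this is the identification $L_{r,s}=L_{p-r,q-s}$ of the Kac table. A similar mechanism occurs for Ginzburg algebras of Dynkin quivers, where a generator of degree $-1$ is tied to the preprojective algebra by triple products [22].

Seiberg and Shih [10] argued that the boundary state with matter label $(r,s)$ is a sum of $(1,1)$ boundary states modulo BRST exact terms. Basu and Martinec [12] obtained the corresponding recursion for disc amplitudes from the boundary ground ring, using a screening integral close to (9). The triangles (10) are a counterpart of that recursion at zero cosmological constant. They hold for the open string complexes themselves and keep track of ghost number. Likewise, the zero locus of (4) has the form of the curve of [10] in the limit of zero bulk cosmological constant. Here it arises as the classical open string equation of motion.

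We have worked in the setting of [7], with a free Liouville field and chiral products. The deformation of (2) by the bulk cosmological constant, its compatibility with the cyclic pairing, and the closed string products are not treated here.

## Appendix

*Construction of the products.* We follow tree level open string field theory [14]. Let ${\cal D}_n$ be the space of $n$ disjoint intervals $[t_i-\rho_i,t_i+\rho_i]$ inside $(-1,1)$, with $t_1>\dots>t_n$. It is convex. Given a matter block $f$ and states $\psi_i$, insert
$$
(1+dt_i\,b_{-1})(1+d\log\rho_i\,b_0)\,\rho_i^{L_0}\psi_i
$$
at the point $t_i$. Use $f$ for the matter and free field correlators for $\phi,b,c$, taking positive values for the powers of $t_{ij}=t_i-t_j$, $i<j$. Factors of $\phi_0$ are obtained by differentiating in $\beta$.

The result is a form $\Omega_f$ on ${\cal D}_n$, with values in the product of the weight spaces of $C(M)$. Since $\{Q,b_k\}=L_k$, it satisfies $d\Omega_f=[Q,\Omega_f]$, with Koszul signs understood.

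Substituting one configuration into an interval of another corresponds to a sum over intermediate states. These sums, simple or iterated, converge absolutely and locally uniformly. For the matter this is Gui's theorem [23] that sewing of conformal blocks along disjoint discs converges for $C_2$-cofinite vertex algebras, which include the minimal models. For the free fields, the sums are Taylor expansions of products of powers and rational functions inside their domain of holomorphy, and they remain convergent after differentiation in $\beta$.

Choose a point $\kappa_2\in{\cal D}_2$. Then choose $(n-2)$-chains $\kappa_n$ in ${\cal D}_n$ whose boundaries are the signed sums of substitutions of lower chains prescribed by the $A_\infty$ relations. They exist by convexity. By Stokes' theorem, the maps $M_n=\int_{\kappa_n}\Omega_f$ and $M_1=Q$ satisfy the $A_\infty$ relations.

Let $\Pi$ project on generalized weight zero, and put $h=b_0L_0^{-1}(1-\Pi)$, so that $\{Q,h\}=1-\Pi$. The product $m_n^f$ is the signed sum over planar trees with the $M_k$ at the vertices, $h$ on the internal edges and $\Pi$ at the root. The non-zero weights on an edge are bounded away from zero, so each tree converges absolutely. The usual proof of homotopy transfer therefore applies.

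On closed states, a change of $t_i,\rho_i$ alters $m_2$ by an exact term. Hence $m_2$ induces the constant term of the operator product. The arguments in the text hold for every choice of the $\kappa_n$.

*The triple product.* Let $\omega$ be the vacuum component of the one-form part of $\Omega(x,\theta_1,x)$, with the two-point function of $\Phi$ normalized to one. The three inputs are annihilated by $L_0$ and $b_0$, so $\omega$ involves only $t_1,t_2,t_3$. It is closed, and it is invariant under common translations and dilations.

The contraction of $\omega$ with either generator of these transformations is therefore constant. This contraction also equals $t_{12}^\tau t_{23}^\tau t_{13}^{-2\tau}$ times a rational function. Since $\tau\notin{\bf Z}$, it vanishes. Thus $\omega$ is pulled back from the interval $0<t<1$, where $t=t_{23}/t_{13}$.

Three trees contribute to $m_3$. One is the integral over $\kappa_3$, and the other two contain $h$. The intermediate states which survive $b_0$ have ghost number zero and weight at least $\tau>0$, so we may write $h=b_0\int_0^1\sigma^{L_0-1}d\sigma$. These two trees extend the path $\kappa_3$ to $t=0$ and to $t=1$. The vacuum component of $m_3(x,\theta_1,x)$ is therefore $\pm\int_0^1\omega$.

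To evaluate it, set $t_1=1$, $t_2=t$, $t_3=0$, and use $b_{-1}\theta_1=e^{\beta_-\phi}$. The correlators of the primaries are
$$
G^M=t_{13}^{\,1-3\tau/2},\qquad G^L=t_{13}^{-\tau/2}\,t_{12}^{\tau}\,t_{23}^{\tau}.
$$
Two insertions of $bc$ have vacuum component $t_{13}^{-2}$, and a single insertion has none. Let $\nabla_i$ be the derivative in $t_i$ acting on $G^L$ minus the same derivative acting on $G^M$. From (7),
$$
\omega=\pm\big(t_{13}^{-2}+\tau^{-2}\nabla_1\nabla_3\big)G^MG^L\,dt .
$$
At the chosen points,
$$
\frac{\nabla_1\nabla_3\,(G^MG^L)}{G^MG^L}
=-\Big(\tau-1+\frac{\tau}{1-t}\Big)\Big(\tau-1+\frac{\tau}{t}\Big)+1-2\tau
=-\tau^2+\frac{\tau(1-2\tau)}{t(1-t)} .
$$
The term $-\tau^2$ cancels the ghost contribution, and
$$
\omega=\pm\frac{1-2\tau}{\tau}\,t^{\tau-1}(1-t)^{\tau-1}dt ,
$$
which gives (9). For $y$ and $\theta_2$ one replaces $\tau$ by $p/q$, which is also positive, non-integral and different from $1/2$.

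## References

[1] E. Brézin and V. Kazakov, Phys. Lett. B236 (1990) 144; M. Douglas and S. Shenker, Nucl. Phys. B335 (1990) 635; D. Gross and A. Migdal, Phys. Rev. Lett. 64 (1990) 127.

[2] F. David, Mod. Phys. Lett. A3 (1988) 1651; J. Distler and H. Kawai, Nucl. Phys. B321 (1989) 509.

[3] B. Lian and G. Zuckerman, Phys. Lett. B254 (1991) 417; Commun. Math. Phys. 145 (1992) 561.

[4] P. Bouwknegt, J. McCarthy and K. Pilch, Commun. Math. Phys. 145 (1992) 541.

[5] D. Kutasov, E. Martinec and N. Seiberg, hep-th/9111048.

[6] E. Witten, Nucl. Phys. B373 (1992) 187.

[7] H. Kanno and M.H. Sarmadi, hep-th/9207078.

[8] M.H. Sarmadi, hep-th/9209127.

[9] O. Alekseev and M. Bershtein, arXiv:0906.1377.

[10] N. Seiberg and D. Shih, hep-th/0312170.

[11] I. Kostov, hep-th/0312301.

[12] A. Basu and E. Martinec, hep-th/0509142.

[13] B. Lian and G. Zuckerman, Commun. Math. Phys. 154 (1993) 613.

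[14] M. Gaberdiel and B. Zwiebach, Nucl. Phys. B505 (1997) 569; H. Kajiura, math/0306332.

[15] P. Seidel, J. Algebraic Geom. 20 (2011) 727.

[16] T. Dyckerhoff, Duke Math. J. 159 (2011) 223.

[17] A. Kapustin and Y. Li, JHEP 0312 (2003) 005.

[18] M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mariño and C. Vafa, hep-th/0312085.

[19] Y.-Z. Huang, J. Algebra 182 (1996) 201; Commun. Contemp. Math. 10 (2008) 871.

[20] A. Astashkevich and A. Belopolsky, hep-th/9511111.

[21] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory* (EMS, 2008), Chapter I.

[22] S. Hermes, J. Algebra 459 (2016) 389.

[23] B. Gui, *Convergence of sewing conformal blocks*, arXiv:2011.07450, Section 13.
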